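\documentclass[a4paper]{amsproc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title[Hamiltonizable rolling balls in $\R^n$]{HAMILTONIZABLE ROLLINGS OF A BALL OVER A SPHERE IN $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A ball rolling without slipping and twisting over a sphere in $\R^n$ is known to be Hamiltonizable for the inertia operators $X\wedge Y\mapsto AX\wedge AY$. For $n\ge4$ and unequal radii, we prove that these are the only operators with a Chaplygin multiplier, up to terms that do not enter the equations. We then allow an arbitrary symplectic form, Hamiltonian and time substitution. No new case appears among diagonal operators, so the motion of a rigid body is Hamiltonizable if and only if the body is axisymmetric. When $\rho/\sigma$, the ratio of the radii, is not an integer, no new case appears in an explicit dense class of operators either. On the other hand, we find new Hamiltonizable operators related to the Hopf fibrations. For $n=4$ and a non-integer ratio we obtain the complete list.
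\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The reduced equations of a nonholonomic Chaplygin system preserve the energy, but as a rule they are not Hamiltonian. Chaplygin's method of the reducing multiplier \cite{Ch} looks for a time substitution that makes them Hamiltonian. With two degrees of freedom, it applies whenever there is an invariant measure with density depending on the position only. With more degrees of freedom, successful examples are rare.

One of them is a balanced ball of mass $m$ and radius $\rho$ that rolls without slipping and twisting over a fixed sphere of radius $\sigma$ in $\R^n$. Let $\mathbb I$ be the inertia operator of the ball, and put
\[
\mathbf I=\mathbb I+m\rho^2\,\mathrm{Id},\qquad \epsilon=\frac{\sigma}{\sigma\pm\rho}.
\]
We regard $\mathbf I$ as an arbitrary operator on $so(n)$ that is symmetric and positive definite for $\langle X,Y\rangle=-\frac12\tr(XY)$. As shown by Jovanovi\'c \cite{Jo}, the direction $\gamma\in S^{n-1}$ of the contact point in the frame of the ball satisfies
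\begin{equation}\label{RED}
\Big(\epsilon\frac{d}{dt}\big(\mathbf I(\gamma\wedge\dot\gamma)\gamma\big)+(1-\epsilon)\mathbf I(\gamma\wedge\dot\gamma)\dot\gamma,\xi\Big)=0,\qquad \xi\in T_\gamma S^{n-1}.
\end{equation}
The value $\epsilon=1$ describes the rolling over a hyperplane, and also the Veselova problem. For $\epsilon=1/2$ the constraints are holonomic.

For $n=3$ a multiplier always exists \cite{EK}. The main theorem of \cite{Jo}, which extends the case $\epsilon=1$ of Fedorov and Jovanovi\'c \cite{FJ}, gives the multiplier $(A\gamma,\gamma)^{\frac1{2\epsilon}-1}$ for all $n$, provided that
\begin{equation}\label{SPEC}
\mathbf I(X\wedge Y)=AX\wedge AY,\qquad A=A^T>0.
\end{equation}
Integrable cases of this system were found in \cite{GJ}. The inertia operator of an actual rigid body, $\mathbb I\omega=J\omega+\omega J$, leads to \eqref{SPEC} for $n\ge 4$ only if the body is axisymmetric \cite{FGM}. If $J$ has exactly two eigenvalues, both multiple, the system is integrable but Chaplygin's method does not apply \cite{JoN} (see also \cite{FGM}). Criteria for general Chaplygin systems are given in \cite{GM, BM}.

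In these Hamiltonizations the Hamiltonian is the energy. Ehlers, Koiller, Montgomery and Rios \cite[Section 4.3]{EKMR} posed a wider problem: to decide when the reduced trajectories of a Chaplygin system are reparametrized geodesics of some metric. We study \eqref{RED} from this point of view.

\subsection{Results and outline of the paper}
Let $\mathcal X$ be the vector field of \eqref{RED}. We call the system \emph{Hamiltonizable} if
\begin{equation}\label{HAM}
i_{\mathcal X}\mathbf w=-\nu\,dH
\end{equation}
for some symplectic form $\mathbf w$, some function $H$, and some nowhere vanishing function $\nu$, all smooth on the whole of $TS^{n-1}$. In Section 2 we show that this holds exactly when the trajectories are reparametrized geodesics of a pseudo-Riemannian metric.

The equation \eqref{RED} depends only on the values $\langle\mathbf I(X\wedge Y),X\wedge Y\rangle$. We call $\mathbf I$ \emph{special} if these values are those of an operator \eqref{SPEC}. We call it \emph{diagonal} if $\mathbf I(E_i\wedge E_j)=I_{ij}E_i\wedge E_j$ in some orthonormal base $E_1,\dots,E_n$. For $n\ge4$ and $\epsilon\ne1/2$ we prove the following.

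\begin{itemize}
\item[(i)] The system is Hamiltonizable with the energy as the Hamiltonian if and only if $\mathbf I$ is special (Theorem \ref{T1}, Section 3).

\item[(ii)] For diagonal $\mathbf I$, the system is Hamiltonizable if and only if $\mathbf I$ is special (Theorem \ref{T2}, Section 4). This settles the problem for all rigid bodies (Corollary \ref{BODY}). It also implies that a generic operator is not Hamiltonizable (Corollary \ref{GEN}).

\item[(iii)] If $1/\epsilon=1\pm\rho/\sigma$ is not an integer, the same equivalence holds for all \emph{regular} operators, an explicit class containing an open dense set (Theorem \ref{T3}, Section 5).

\item[(iv)] In every even dimension there are non-special operators for which the system is Hamiltonian in the original time (Theorem \ref{T4}, Section 6).

\item[(v)] For $n=4$ and $1/\epsilon\notin\Z$, the special operators and those from (iv) are the only Hamiltonizable ones (Theorem \ref{T5}). For $\rho=3\sigma$, $\epsilon=-1/2$, there is a further family (Proposition \ref{S3}).
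\end{itemize}

Thus the classification is complete for Chaplygin's method. In the wide sense \eqref{HAM} it is not complete: we leave open non-diagonal operators with $1/\epsilon\in\Z$, and, for $n\ge5$, operators that are neither diagonal nor regular, apart from the families mentioned above.

Our main tool is the linear metrizability equation of Sinjukov and Mike\v s, in the form given by Eastwood and Matveev \cite{EM}. We extract obstructions from the branching of its solutions in the complex domain, in the spirit of Ziglin's approach to non-integrability \cite{Zi}.

\section{The reduced system as a projective structure}

\subsection{The reduced connection}
Let $R$ be the algebraic curvature tensor on $\R^n$ with
\[
R(X,Y,X,Y)=\langle\mathbf I(X\wedge Y),X\wedge Y\rangle .
\]
It differs from $\langle\mathbf I(X\wedge Y),Z\wedge W\rangle$ by a 4-form. Since $(\omega X,Y)=-\langle\omega,X\wedge Y\rangle$ for $\omega\in so(n)$, the equation \eqref{RED} reads
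\begin{equation}\label{RED2}
\epsilon R(\gamma,\ddot\gamma,\gamma,\xi)+R(\gamma,\dot\gamma,\dot\gamma,\xi)=0,\qquad\xi\in T_\gamma S^{n-1}.
\end{equation}
Up to a constant factor, the energy is the quadratic form of the metric
\[
g(X,Y)=R(\gamma,X,\gamma,Y).
\]
Let $\nabla^0$ and $\nabla^g$ be the Levi-Civita connections of the round metric and of $g$. We have
\begin{equation}\label{KIL}
(\nabla^0_Zg)(X,Y)=R(Z,X,\gamma,Y)+R(\gamma,X,Z,Y),\qquad(\nabla^0_Xg)(X,X)=0.
\end{equation}
Hence the tensor $C=\nabla^g-\nabla^0$ is given by
\begin{equation}\label{CC}
g(C(X,Y),Z)=R(\gamma,X,Y,Z)+R(\gamma,Y,X,Z),
\end{equation}
and \eqref{RED2} is the geodesic equation of the torsion-free connection
\begin{equation}\label{NAB}
\nabla=\nabla^0+sC=(1-s)\nabla^0+s\nabla^g,\qquad s=\frac1{2\epsilon}.
\end{equation}
This connection preserves the round volume form multiplied by $(\det g)^{s/2}$, and $\nabla g=(1-s)\nabla^0g$. From now on $\epsilon\neq 1/2$, so that $s\ne0,1$.

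\subsection{The metrizability equation}
Write $X\odot Y=X\otimes Y+Y\otimes X$. The \emph{metrizability equation} for a symmetric contravariant tensor $P$ is
\begin{equation}\label{MET}
\nabla_XP=X\odot\mu\qquad\text{for all }X.
\end{equation}
Here the vector field $\mu$ is necessarily a constant multiple of the divergence of $P$. We use two facts from \cite[Sections 2 and 3]{EM}, valid for any torsion-free connection preserving a volume form.

\begin{itemize}
\item[(M1)] If $\nabla'_XY=\nabla_XY+df(X)Y+df(Y)X$, then $P$ solves \eqref{MET} for $\nabla$ if and only if $e^{-2f}P$ solves it for $\nabla'$.

\item[(M2)] The solutions correspond bijectively to the parallel sections $(P,\mu,\varrho)$, with $\varrho$ a function, of a linear connection. It is given by \eqref{MET}, by $\nabla_X\mu=\varrho X+(\text{terms linear in }P)$, and by an expression for $d\varrho$ linear in $P$ and $\mu$. The coefficients are contractions of the curvature $\mathcal R$ of $\nabla$ and of $\nabla\mathcal R$.
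\end{itemize}

By (M2), the solutions form a finite-dimensional space. They are analytic, and they continue along every complex path that avoids the poles of $\nabla$.

\begin{prop}\label{RED-MET}
The system is Hamiltonizable if and only if a time substitution $d\tau=\nu_0(\gamma)dt$ transforms it into the geodesic flow of a pseudo-Riemannian metric $h$. In that case \eqref{MET} has an everywhere nondegenerate solution $P$. If $H$ in \eqref{HAM} is the energy, we can take $h=\nu_0^2g$ and $P=\nu_0^{-1}g^{-1}$.
\end{prop}

\begin{proof}
The ``if'' part is clear. Assume \eqref{HAM}. Pull it back by the dilation $v\mapsto\lambda v$ of the fibres, which multiplies $\mathcal X$ by $\lambda$. Denote the Taylor coefficients in $\lambda$ by $\mathbf w_k$, $H_k$, $\nu_k$.

The order zero gives $dH_0=0$, and the order one gives $i_{\mathcal X}\mathbf w_0=-\nu_0dH_1$. The form $\mathbf w_0$ comes from the base, so $dH_1$ vanishes on vertical vectors. As $H_1$ is linear on the fibres, $H_1=0$, and then $\mathbf w_0=0$. The order two now gives
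\[
i_{\mathcal X}\mathbf w_1=-\nu_0\,dH_2,\qquad H_2=\tfrac12k(v,v).
\]
The form $\mathbf w_1$ is closed and homogeneous of degree one, so $\mathbf w_1=d(\Lambda_{ij}(q)v^jdq^i)$ in coordinates. Since $\mathbf w$ is nondegenerate on the zero section and $\mathbf w_0=0$, the matrix $\Lambda$ is invertible. Evaluating the last equation on vertical vectors, we get $\Lambda=\nu_0k$.

Therefore, in the momenta $p=\nu_0kv$, the field $\mathcal X/\nu_0$ is the geodesic field of $h=\nu_0^2k$. The Levi-Civita connection of $h$ is then the connection $\nabla'$ of (M1) with $e^{2f}=|\nu_0|$. Hence $P=\nu_0h^{-1}$ solves \eqref{MET}. If $H$ is the energy, then $k$ is a constant multiple of $g$.
\end{proof}

\begin{lem}\label{CURV}
Suppose that, in a base $e_a$ of a tangent space,
\begin{equation}\label{DIAGC}
\mathcal R(e_a,e_b)e_b=r_{ab}e_a,\qquad\mathcal R(e_a,e_b)e_c=0
\end{equation}
for distinct $a,b,c$. Then every solution of \eqref{MET} satisfies, for distinct $a,b,c$ and any $d\ne b$,
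\begin{align}
&(r_{ab}-r_{cb})P^{bd}=0,\label{OFF}\\
&(r_{ab}-r_{cb})P^{bb}+(r_{bc}-r_{ac})P^{cc}+(r_{ca}-r_{ba})P^{aa}=0.\label{TRI}
\end{align}
\end{lem}

\begin{proof}
Let $\mu_a^b$ be the components of $\nabla_{e_a}\mu$. By \eqref{MET},
\[
\mathcal R(e_a,e_b)P=e_b\odot\nabla_{e_a}\mu-e_a\odot\nabla_{e_b}\mu .
\]
For $d\ne b$, the $(a,d)$-component reads $r_{ab}P^{bd}=-\mu_b^d$, which gives \eqref{OFF}. The $(a,b)$-component reads $r_{ab}P^{bb}-r_{ba}P^{aa}=\mu_a^a-\mu_b^b$, and its cyclic sum is \eqref{TRI}.
\end{proof}

\section{The Chaplygin reducing multiplier}

The next lemma is used twice, on the real sphere and on the isotropic quadric. We extend $R$ and the scalar product multilinearly to $\C^n$.

\begin{lem}\label{REFL}
Let $n\geq 3$, and let $U$ be a nonempty open subset of one of the following:
\begin{itemize}
\item[(a)] the sphere $S^{n-1}$, with $W_u=u^\perp$;
\item[(b)] the quadric $\{u\in\C^n\,|\,(u,u)=0,\ u_n=1\}$, with $W_u=\{X\,|\,X_n=0\}$.
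\end{itemize}
Suppose that there are linear forms $\alpha=\alpha_u$ on $W_u$, smooth in $u\in U$, such that
\begin{equation}\label{CEN}
R(u,Y,X,Y)=\alpha(X)R(u,Y,u,Y)-\alpha(Y)R(u,X,u,Y),\qquad X,Y\in W_u.
\end{equation}
Then $\mathbf I$ is special.
\end{lem}

\begin{proof}
Extend $\alpha$ to $\C^n$ by $\alpha(u)=1$. Then \eqref{CEN} says that $R(u,Y,X,Y)=0$ for $X,Y\in\ker\alpha$. So $R(u,\cdot,\cdot,\cdot)$ is totally skew on $\ker\alpha$, and it vanishes there by the Bianchi identity. Hence the reflection $\mathsf r=\mathrm{Id}-2u\otimes\alpha$ preserves $R$.

The stabilizer of $R$ in $GL(n,\R)$ is compact. Indeed, $R(X,Y,X,Y)$ is comparable with $|X\wedge Y|^2$. So for its elements, the product of any two singular values is bounded above and away from zero, and the same follows for each singular value because $n\ge3$. Therefore its Lie algebra $\mathfrak k$ lies in the orthogonal algebra $so(A)$ of a positive definite form $A$. The complex stabilizer has the Lie algebra $\mathfrak k^\C$.

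Along a curve $u(t)$ in $U$ with $\dot u\neq0$ we have $\dot{\mathsf r}\,\mathsf r\in\mathfrak k^\C$. This operator has its image in the span of $u$ and $\dot u$, and it sends $u$ to $2\dot u+2\dot\alpha(u)u\neq0$. Under the identification $so(A)^\C\cong\Lambda^2\C^n$, it is therefore a nonzero multiple of $u\wedge\dot u$. By analyticity, the span of these bivectors is the same as for the whole sphere, or the whole isotropic cone. So it is $O(n)$-invariant and equals $\Lambda^2\C^n$. Thus $\mathfrak k=so(A)$, and $R$ has constant positive sectional curvature with respect to $A$. After a rescaling of $A$, this means that $\mathbf I$ is special.
\end{proof}

\begin{thm}\label{T1}
Let $\epsilon\ne1/2$. The system is Hamiltonizable with the energy as the Hamiltonian if and only if $\mathbf I$ is special. In particular, only special operators admit a Chaplygin multiplier.
\end{thm}

\begin{proof}
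For special $\mathbf I$, the equation \eqref{RED2} is that of an operator \eqref{SPEC}, and the main theorem of \cite{Jo} applies.

Conversely, by Proposition \ref{RED-MET} there is a solution $P=fg^{-1}$ with $f$ nowhere zero. After lowering the indices and using \eqref{KIL}, the equation \eqref{MET} becomes
\[
df(X)g(Y,Y)-2(1-s)fR(\gamma,Y,X,Y)=2g(X,Y)g(\mu,Y).
\]
Taking $Y=X$, we find $df=2g(\mu,\cdot)$. So the equation is \eqref{CEN} with $\alpha=\frac{1}{2(1-s)}\,d\log|f|$, and Lemma \ref{REFL} applies.
\end{proof}

\begin{remark}{\rm
For the operator \eqref{SPEC}, the identity \eqref{CEN} holds with $\alpha=A\gamma/(A\gamma,\gamma)$. The same computation then shows that
\begin{equation}\label{PA}
P_A=(A\gamma,\gamma)^{1-s}g^{-1}
\end{equation}
solves \eqref{MET}. For $n=3$, every operator has the form \eqref{SPEC}.
}\end{remark}

\section{Diagonal inertia operators}

\subsection{Curvature along a steady rotation}
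Let $\mathbf I$ be diagonal and $n\ge4$. The reflections in the coordinate hyperplanes preserve $\nabla$. The circle $\gamma=\cos t\,E_1+\sin t\,E_2$ is a trajectory, and along it we use the frame $e_0=\dot\gamma$, $e_j=E_j$ $(j\ge3)$. Because of the reflections, $g$ is diagonal in this frame and the curvature has the form \eqref{DIAGC}. Put
\[
K=g_{00}=I_{12},\qquad G_j=g_{jj}=I_{1j}\cos^2t+I_{2j}\sin^2t=u_j+v_j\zeta,\qquad\zeta=\cos2t,
\]
and $d_j=u_j^2-v_j^2=I_{1j}I_{2j}>0$. Note that
\[
\dot G_j^2=4(2u_jG_j-G_j^2-d_j),\qquad \dot G_j\dot G_k=4v_jv_k(1-\zeta^2).
\]

\begin{lem}\label{RR}
For distinct $j,k\ge3$ we have
\begin{equation}\label{RJ0}
r_{j0}=(1+s)^2+\frac{2s\big(K-(1+s)u_j\big)}{G_j}+\frac{s(s-2)d_j}{G_j^2},
\end{equation}
and the difference $U_{jk}=r_{kj}-r_{0j}$ is given by
\begin{equation}\label{UJK}
\begin{aligned}
\frac{U_{jk}}s={}&\frac1{G_k}\Big(2G_j-3I_{jk}-\frac{(1+s)\dot G_j\dot G_k}{2K}\Big)\\
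&-\frac1K\Big(5G_j-6u_j+\frac{(2s-1)\dot G_j^2}{4G_j}\Big).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Differentiating \eqref{CC}, we get
\begin{multline*}
g((\nabla^0_YC)(X,W),Z)+(\nabla^0_Yg)(C(X,W),Z)=R(Y,X,W,Z)+R(Y,W,X,Z)\\
-(Y,X)g(W,Z)-(Y,W)g(X,Z)+2(Y,Z)g(X,W).
\end{multline*}
We substitute this into the curvature of $\nabla^0+sC$. With $C_{ab}=C(e_a,e_b)$, the result is
\begin{align*}
g_{aa}r_{ab}={}&(1+s)g_{aa}+s\big(2g_{bb}-3R_{abab}-(\nabla^0_{e_a}g)(C_{bb},e_a)+(\nabla^0_{e_b}g)(C_{ab},e_a)\big)\\
&+s^2g\big(C(e_a,C_{bb})-C(e_b,C_{ab}),e_a\big).
\end{align*}
Here $R_{0j0j}=2u_j-G_j$ and $R_{jkjk}=I_{jk}$. By \eqref{KIL} and \eqref{CC}, the only nonzero components of $\nabla^0g$ and $C$ are, up to symmetry,
\[
(\nabla^0_{e_0}g)_{jj}=\dot G_j,\qquad(\nabla^0_{e_j}g)_{0j}=-\frac{\dot G_j}2,\qquad C_{0j}=\frac{\dot G_j}{2G_j}e_j,\qquad C_{jj}=-\frac{\dot G_j}Ke_0.
\]
Therefore
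\begin{align*}
r_{j0}&=1+s+\frac s{G_j}\Big(2K-6u_j+3G_j+\frac{(2-s)\dot G_j^2}{4G_j}\Big),\\
r_{0j}&=1+s+\frac sK\Big(5G_j-6u_j+\frac{(2s-1)\dot G_j^2}{4G_j}\Big),\\
r_{kj}&=1+s+\frac s{G_k}\Big(2G_j-3I_{jk}-\frac{(1+s)\dot G_j\dot G_k}{2K}\Big),
\end{align*}
which proves the lemma.
\end{proof}

\begin{lem}\label{ODE}
Let $P$ solve \eqref{MET}. Along the circle, for every $j\geq3$ there is a constant $\beta_j$ such that $P^{jj}=\beta_jG_j^{-s}$, and the function $z_j=P^{00}-\beta_jG_j^{1-s}/K$ satisfies
\begin{equation}\label{THIRD}
\dddot z_j+4r_{j0}\dot z_j+2\dot r_{j0}z_j=0.
\end{equation}
\end{lem}

\begin{proof}
The field $G_j^{-s/2}e_j$ is parallel along the circle, and $(\nabla_{e_0}P)^{jj}=0$. This gives the first claim.

The 2-sphere $\Sigma$ in the span of $E_1,E_2,E_j$ is the fixed set of an involution preserving $\nabla$. So it is totally geodesic and has a parallel normal bundle, and the tangential part of $P$ solves \eqref{MET} on $\Sigma$. The connection on $\Sigma$ is that of the problem with $n=3$. By \eqref{PA}, it has a solution whose diagonal components along the circle are $G_j^{1-s}/K$ and $G_j^{-s}$. Subtract $\beta_j$ times this solution and average over the reflection $E_j\mapsto-E_j$. We obtain an even solution $P'$ on $\Sigma$ with $P'^{00}=z_j$ and $P'^{jj}=0$ along the circle.

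Let $\vol$ be the parallel area form on $\Sigma$. Along a geodesic with velocity $v$, the covector $i_v\vol$ is parallel and annihilates $v$. Hence $F(v)=P'(i_v\vol,i_v\vol)$ is a first integral. It is even and vanishes on the vectors tangent to the circle. So its quadratic part in the normal directions is an integral of the Jacobi equation $\ddot Y+r_{j0}Y=0$, where $Y$ is the coordinate along $G_j^{-s/2}e_j$. Up to a constant factor, this part is $z_j\dot Y^2+bY\dot Y+cY^2$. Its conservation means that
\[
b=-\dot z_j,\qquad 2c=2r_{j0}z_j-\dot b,\qquad \dot c=r_{j0}b,
\]
which is \eqref{THIRD}.
\end{proof}

\subsection{Classification}
The identity \eqref{TRI} now reads
\begin{equation}\label{KEY}
(r_{j0}-r_{k0})P^{00}+\beta_jU_{jk}G_j^{-s}-\beta_kU_{kj}G_k^{-s}=0.
\end{equation}
By \eqref{OFF}, if $U_{jk}\not\equiv0$ and $\beta_j=0$, then the whole $j$-th row of $P$ vanishes along the circle.

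\begin{prop}\label{ROW}
Let $P$ solve \eqref{MET}, and suppose that $G_j$ and $G_k$ are not proportional. Then the $j$-th or the $k$-th row of $P$ vanishes along the circle. If $v_jv_k\ne0$, both rows vanish.
\end{prop}

\begin{proof}
We may assume $v_j\ne0$. Let $t_0\in\C$ be a zero of $G_j$. It is simple, since $\dot G_j^2(t_0)=-4d_j$, and $G_k(t_0)\ne0$. By Lemma \ref{ODE} for the index $k$, the function $P^{00}$ continues holomorphically to $t_0$. At $t_0$, the function $r_{j0}$ has a pole of order at most two, and $U_{kj}$ has a pole of order at most one.

If $s\ne1/2$, then $U_{jk}$ has a simple pole at $t_0$, by \eqref{UJK}. If $v_k\neq0$, then $U_{jk}\sim4s(s-1)v_j\zeta/K$ as $\zeta\to\infty$. So $U_{jk}\not\equiv0$, except possibly when $s=1/2$ and $v_k=0$. We first assume $U_{jk}\not\equiv0$ and prove that $\beta_j=0$.

\emph{Case $s\notin\Z$.} By \eqref{KEY}, the function $\beta_jU_{jk}G_j^{-s}$ is meromorphic at $t_0$. Hence $\beta_j=0$.

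\emph{Case $s=2,3,\dots$} If $\beta_j\ne0$, the middle term of \eqref{KEY} has a pole of order $s+1\geq3$ at $t_0$, which the other terms cannot cancel.

\emph{Case $s=-1,-2,\dots$} Now $r_{j0}-r_{k0}$ has a double pole at $t_0$, so \eqref{KEY} expresses $P^{00}$ as a rational function of $\zeta$. By Lemma \ref{ODE}, it has poles neither outside the zeros of $G_j$ nor outside the zeros of $G_k$. So $P^{00}$, $z_j$ and $z_k$ are polynomials in $\zeta$. As $\zeta\to\infty$ we have $r_{j0}\to(1+s)^2$. The leading term of \eqref{THIRD} then shows that $\deg z_j$ is $0$ or $-1-s$, unless $z_j=0$.

Suppose that $\beta_j\ne0$. Then $P^{00}$ has degree $1-s\ge2$, and the ratio of its coefficients at $\zeta^{-s}$ and $\zeta^{1-s}$ is $(1-s)u_j/v_j\ne0$. If $v_k\neq0$, the same argument for $k$ gives $\beta_k\neq0$ and $u_j/v_j=u_k/v_k$, contrary to the assumption. If $v_k=0$, the equation \eqref{THIRD} for $k$ has constant coefficients. Then $P^{00}$ is a linear combination of $1$ and $\cos2(1-s)t$. The latter is a Chebyshev polynomial in $\zeta$, which has no term $\zeta^{-s}$. This is again a contradiction.

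This proves the last claim of the proposition, by symmetry. It remains to treat the case $U_{jk}\equiv0$, $s=1/2$, $v_k=0$. Here \eqref{UJK} gives $K=5u_k/2$, so $r_{k0}=5/2$, while $r_{j0}\to9/4$ as $\zeta\to\infty$. Moreover,
\[
U_{kj}=\frac12\Big(\frac{2u_k-3I_{jk}}{G_j}+\frac{u_k}K\Big)\not\equiv0 .
\]
By \eqref{KEY}, $P^{00}$ is a rational function of $\zeta$, bounded at infinity. By \eqref{THIRD} for $k$, it is entire in $t$. So it is constant. Since $r_{j0}$ has a double pole at $t_0$, the identity \eqref{KEY} forces $P^{00}=0$ and then $\beta_k=0$. Thus the $k$-th row vanishes.
\end{proof}

\begin{thm}\label{T2}
Let $n\ge4$, $\epsilon\ne1/2$, and let $\mathbf I$ be diagonal. The system is Hamiltonizable if and only if $I_{ij}=a_ia_j$ for some positive $a_1,\dots,a_n$.
\end{thm}

\begin{proof}
The ``if'' part is in \cite{Jo}. If the system is Hamiltonizable, there is an everywhere nondegenerate solution $P$. By Proposition \ref{ROW}, the functions $G_j$ are pairwise proportional, and the same holds for every coordinate circle. Thus
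\begin{equation}\label{QUAD}
I_{ij}I_{kl}=I_{ik}I_{jl}\qquad\text{for all distinct }i,j,k,l.
\end{equation}
So $a_i=\sqrt{I_{ij}I_{ik}/I_{jk}}$ does not depend on $j,k$, and $a_ia_j=I_{ij}$.
\end{proof}

\subsection{Rigid bodies and generic operators}

\begin{cor}\label{BODY}
Let $n\ge4$, $\epsilon\ne1/2$, and $\mathbb I\omega=J\omega+\omega J$. The system is Hamiltonizable if and only if the mass tensor $J$ has an eigenvalue of multiplicity at least $n-1$.
\end{cor}

\begin{proof}
In an eigenbase of $J$ we have $I_{ij}=J_i+J_j+m\rho^2$. So \eqref{QUAD} reads $(J_i-J_l)(J_k-J_j)=0$ for all distinct indices. This holds exactly when $n-1$ of the $J_i$ coincide.
\end{proof}

\begin{cor}\label{GEN}
For fixed $n\ge4$ and $\epsilon\ne1/2$, the Hamiltonizable operators lie in a proper algebraic subset of the space of symmetric operators on $so(n)$.
\end{cor}

\begin{proof}
The connection in (M2) is analytic and the sphere is simply connected. So it has a nonzero parallel section if and only if its curvature and the covariant derivatives of the curvature have a common kernel vector at $\gamma=E_1$. These operators are rational in $\mathbf I$, with powers of $\det g(E_1)$ as denominators. Hence the condition is algebraic, and it suffices to find one $\mathbf I$ that violates it.

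Take a diagonal $\mathbf I$ for which the $G_j$ are nonconstant and pairwise non-proportional, and $K\ne3u_3$. By Proposition \ref{ROW}, all components of a solution $P$ except $P^{00}$ vanish along the circle. The function $r_{30}-r_{40}$ has a pole at the zeros of $G_3$, so \eqref{KEY} gives $P^{00}=0$. Now (M2) gives $\mu=0$ and $\varrho=0$ along the circle. Hence $P\equiv0$.
\end{proof}

\section{Regular inertia operators}

Let $\ell\in\C^n\setminus0$ be isotropic, $(\ell,\ell)=0$. The form
\[
M_\ell(X,Y)=R(\ell,X,\ell,Y)
\]
is well defined on $\ell^\perp/\ell$. Let $N_\ell$ be its kernel. We call $\mathbf I$ \emph{regular} if, for generic isotropic $\ell$, the scalar product is nondegenerate on $N_\ell$ (the case $N_\ell=0$ is allowed). This is so as soon as $M_\ell$ is nondegenerate for a single $\ell$. For a rigid body, $M_\ell=(J\ell,\ell)(\cdot,\cdot)$. Hence the regular operators contain an open dense set.

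\begin{thm}\label{T3}
Let $n\ge4$, $1/\epsilon\notin\Z$, and let $\mathbf I$ be regular. The system is Hamiltonizable if and only if $\mathbf I$ is special.
\end{thm}

The rest of the section proves the ``only if'' part. The assumption on $\epsilon$ means that $2s\notin\Z$.

Suppose first that $M_\ell=0$ for all $\ell$. Taking $\ell=X+iY$ with $X,Y,W$ real and orthonormal, we see that $R(\cdot,W,\cdot,W)$ is a multiple of the scalar product on $W^\perp$. So $R$ has constant sectional curvature and $\mathbf I$ is special. We therefore assume that $M_\ell\ne0$ for generic $\ell$.

\subsection{The connection near the isotropic quadric}
We use the affine chart $u_n=1$, with $\gamma=u/\sqrt x$ and $x=(u,u)$. Let $\partial$ be the flat connection of the chart, and let $\bar g(X,Y)=R(u,X,u,Y)$. Then $(\partial_X\bar g)(X,X)=0$, and
\begin{equation}\label{CHART}
g=\frac{\bar g}{x^2},\qquad\nabla^0_XY=\partial_XY-\frac{dx(X)Y+dx(Y)X}{2x}.
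\end{equation}
So $\nabla$ extends to a rational connection on the complex chart, with poles in $\{x\det\bar g=0\}$. We work near a generic point of the quadric $Z=\{x=0\}$. There $T_\ell Z\cong\ell^\perp/\ell$, the restriction of $\bar g$ to $T_\ell Z$ is $M_\ell$, and the spaces $N_\ell$ form a bundle $N$. For vector fields $X,Y$ tangent to $Z$ we have $dx(\partial_XY)=-2(X,Y)$.

\begin{lem}\label{STR}
Along $Z$, the bundle $N$ lies in the kernel of $\bar g$. There is a vector field $\xi$ along $Z$ such that $dx(\xi)=1$ and $\bar g(\xi,\cdot)=\kappa\,dx$ with $\kappa\ne0$. Moreover, $(\partial_\xi\bar g)(Y,Y)=-4\kappa(Y,Y)$ for $Y\in N$.
\end{lem}

\begin{proof}
For a section $Y$ of $N$ we have $\bar g(Y,\cdot)=c(Y)dx$, with $c$ linear. Differentiating $\bar g(Y,Y)=0$ along $Y$, we get $c(Y)(Y,Y)=0$. By regularity, $c=0$. So we can correct any transversal field by a tangent one to obtain $\xi$ with $dx(\xi)=1$ and $\bar g(\xi,\cdot)=\kappa\,dx$.

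To see that $\kappa\ne0$, diagonalize $\bar g$ over the local ring of $Z$, which is a discrete valuation ring. Near a generic point this gives a $\bar g$-orthogonal holomorphic frame $V_a$, with $\bar g(V_a,V_a)$ equal to $x^{k_a}$ times a unit. Since
\[
V_a\,\bar g(V_a,V_a)=2\bar g(\partial_{V_a}V_a,V_a)=O(x^{k_a}),
\]
we get $k_a\,dx(V_a)=0$ on $Z$. Thus the kernel of $\bar g$ is tangent to $Z$ and does not contain $\xi$.

Finally, for a section $Y$ of $N$,
\[
(\partial_\xi\bar g)(Y,Y)=-2(\partial_Y\bar g)(Y,\xi)=2\bar g(\partial_YY,\xi)=-4\kappa(Y,Y).\qedhere
\]
\end{proof}

Choose coordinates $(x,y)$ with $\partial_x=\xi$ on $Z$. Take a frame $Y_\alpha$ of $TZ$ that contains a frame of $N$, and extend it independently of $x$. Put $w_\alpha=1/2$ if $Y_\alpha\in N$, and $w_\alpha=1$ otherwise. Let
\[
e_0=x\partial_x,\qquad e_\alpha=x^{w_\alpha}Y_\alpha .
\]
By Lemma \ref{STR}, the matrix of $g$ in this frame is holomorphic in $x^{1/2}$. At $x=0$ it is block diagonal, with the nondegenerate blocks $\kappa$, $-4\kappa(\cdot,\cdot)|_N$, and $M_\ell$ on the complement of $N$. Also $[e_0,e_\alpha]=w_\alpha e_\alpha$, while $[e_\alpha,e_\beta]$ has holomorphic coefficients and no $e_0$-component.

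Therefore the coefficients of $\nabla^g$ and $\nabla^0$ in this frame are holomorphic in $x^{1/2}$. At $x=0$, the Koszul formula gives
\[
\nabla^g_{e_0}e_0=\nabla^g_{e_0}e_\alpha=0,\qquad\nabla^g_{e_\alpha}e_0=-w_\alpha e_\alpha,\qquad(\nabla^g_{e_\alpha}e_\beta)^0=w_\alpha g_{\alpha\beta}/\kappa ,
\]
and \eqref{CHART} gives
\[
\nabla^0_{e_0}e_0=0,\qquad\nabla^0_{e_0}e_\alpha=(w_\alpha-\tfrac12)e_\alpha,\qquad\nabla^0_{e_\alpha}e_0=-\tfrac12e_\alpha .
\]
Further, $(\nabla^0_{e_\alpha}e_\beta)^0$ equals $-2(Y_\alpha,Y_\beta)=g_{\alpha\beta}/(2\kappa)$ if $w_\alpha=w_\beta=1/2$, and zero otherwise. Thus, at $x=0$,
\begin{equation}\label{LIM}
\nabla_{e_0}e_0=0,\quad\nabla_{e_0}e_\alpha=p_\alpha e_\alpha,\quad\nabla_{e_\alpha}e_0=-q_\alpha e_\alpha,\quad(\nabla_{e_\alpha}e_\beta)^0=l_\alpha g_{\alpha\beta}/\kappa,
\end{equation}
where
\[
(p_\alpha,q_\alpha,l_\alpha)=\begin{cases}\big(0,\frac12,\frac12\big),&w_\alpha=\frac12,\\[2pt] \big(\frac{1-s}2,\frac{1+s}2,s\big),&w_\alpha=1.\end{cases}
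\]

\begin{lem}\label{IND}
Let $P\ne0$ be a solution of \eqref{MET} near $Z$ that is an eigenvector of the monodromy around $Z$. Then $N=0$. In the frame $e_0,e_\alpha$ we have $P=x^\lambda\hat P$, where $\hat P$ is holomorphic and not identically zero on $Z$, and $\lambda\in\{s-1,-s-1\}$. If $\lambda=s-1$, then $\hat P$ is proportional to $g^{-1}$ at $x=0$.
\end{lem}

\begin{proof}
In our frame the connection (M2) has bounded coefficients. In particular, $\Psi=(P,\mu,\varrho)$ satisfies a linear system $x\partial_x\Psi=B\Psi$ with $B$ bounded. So $P$ grows at most like a power of $1/|x|$ in sectors. Being an eigenvector, it has the form $x^\lambda\hat P$, with $\hat P$ holomorphic in $x^{1/2}$ and not identically zero at $x=0$. Then $\mu=x^\lambda\hat\mu$ with $\hat\mu$ holomorphic in $x^{1/2}$.

We evaluate \eqref{MET} at $x=0$ by means of \eqref{LIM}. The $(0,0)$-components for $X=e_\alpha$ and $X=e_0$ give $\hat P^{0\beta}=0$ and $2\hat\mu^0=\lambda\hat P^{00}$. The $(0,\beta)$-component for $X=e_\alpha$ then gives
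\begin{equation}\label{LEAD}
\hat P^{\alpha\beta}=\frac{\lambda+2q_\alpha}{2l_\alpha}\,\kappa\hat P^{00}g^{\alpha\beta}.
\end{equation}
In particular $\hat P^{00}\not\equiv0$. The $(\alpha,\beta)$-component for $X=e_0$ gives $(\lambda+p_\alpha+p_\beta)\hat P^{\alpha\beta}=0$. Hence
\[
(\lambda+2p_\alpha)(\lambda+2q_\alpha)=0\qquad\text{for all }\alpha.
\]
Since $M_\ell\ne0$, we get $\lambda\in\{s-1,-s-1\}$. If $N\ne0$, then also $\lambda\in\{0,-1\}$, which is impossible for $s\notin\Z$. So $N=0$ and no half-integer powers occur. The last claim follows from \eqref{LEAD}.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Let the system be Hamiltonizable. By Proposition \ref{RED-MET} and analytic continuation, there is a multivalued solution near $Z$ with $\det P\not\equiv0$. The monodromy has an eigenvector, so $N=0$ by Lemma \ref{IND}, and $\bar g$ is nondegenerate near our point. By \eqref{CHART} and (M1), the tensors $P'=x^{-1-s}P$ are the solutions of \eqref{MET} for the connection
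\[
\nabla'_XY=\hat\nabla_XY+\frac sx\,\bar g(X,Y)\grad x,\qquad\hat\nabla=(1-s)\partial+s\nabla^{\bar g}.
\]
Here $\hat\nabla$ is holomorphic, and $\grad x=\partial_x/\kappa+O(x)$ is the gradient for $\bar g$. Let $T$ be the monodromy operator on the space of these solutions.

\emph{Step 1: $T$ has the eigenvalue $1$.} With $x$ as the parameter and $z=dy/dx$, the geodesics of $\nabla'$ satisfy a holomorphic system
\[
x\frac{dy}{dx}=xz,\qquad x\frac{dz}{dx}=sz+O(|z|^3)+O(x).
\]
The eigenvalues $0$ and $s$ of its linear part are not positive integers. By the Briot--Bouquet theorem (e.g., see \cite{IKSY}), for each $y_0$ there is a unique holomorphic solution with $y(0)=y_0$ and $z(0)=0$, and it is holomorphic in $y_0$. These geodesics fill a neighbourhood of our point.

A holomorphic covector field $\theta$ conormal to such a geodesic satisfies $\theta(\grad x)=O(x)$. So the connection on the conormal bundle has no pole at $x=0$, and its parallel sections are single-valued. For two such sections $\theta,\theta'$ and any solution $P'$, the function $P'(\theta,\theta')$ is constant along the geodesic, by \eqref{MET}. Hence $TP'-P'$ vanishes on the conormal bundle. If $T-1$ were invertible, every solution would vanish on a hyperplane of covectors at every nearby point. It would then have rank at most $2<n-1$, a contradiction.

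\emph{Step 2: the expansion of a single-valued solution.} Let $P'\ne0$ be single-valued. By Lemma \ref{IND}, in the coordinates $(x,y)$ it has order $\lambda+1-s\in\{0,-2s\}$ along $Z$. The order is an integer, so it is zero and $\lambda=s-1$. After lowering the indices with $\bar g$, we can write $P'$ as $f\bar g+xB$, with $f$ and $B$ holomorphic and $f\neq0$ at a generic point of $Z$.

The only polar term of $\nabla'_XP'$ is $\frac{sf}xX\odot\grad x$, so $\tilde\mu=\mu-\frac{sf}x\grad x$ is holomorphic. Since $\hat\nabla\bar g=(1-s)\partial\bar g$, the equation \eqref{MET} at $x=0$ reads
\begin{multline}\label{FIRST}
df(X)\bar g(Y,Y)-(1-s)f\,(\partial_X\bar g)(Y,Y)+dx(X)B(Y,Y)\\+2s\,dx(Y)B(X,Y)=2\bar g(X,Y)\bar g(\tilde\mu,Y).
\end{multline}
Taking $Y=X$, we see that $(1+2s)dx(X)B(X,X)$ is divisible by $\bar g(X,X)$. This quadratic form has rank $n-1\ge3$, so it is irreducible. As $s\neq-1/2$, the form $B$ is proportional to $\bar g$ on $Z$.

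Since $(\partial_X\bar g)(Y,Y)=2R(u,Y,X,Y)$, the equation \eqref{FIRST} now takes the form
\[
R(u,Y,X,Y)=\alpha(X)\bar g(Y,Y)-\alpha'(Y)\bar g(X,Y),
\]
with linear forms $\alpha,\alpha'$ that are holomorphic in $u\in Z$. Taking $Y=X$ once more, we get $\alpha=\alpha'$. This is \eqref{CEN}, so $\mathbf I$ is special by Lemma \ref{REFL}.
\hfill$\Box$

\section{Hamiltonization without a Chaplygin multiplier}

\subsection{Hopf fibrations}
Let $\mathcal J_1,\dots,\mathcal J_r$ be either an orthogonal complex structure on $\R^n$ ($r=1$) or an orthogonal quaternionic triple ($r=3$). Put $\theta_i(X)=(\mathcal J_i\gamma,X)$. For $c\neq-1$ consider the metrics
\[
g_c(X,X)=(X,X)+c\sum_i\theta_i(X)^2 .
\]
For $c>-1$ these are the Berger metrics, obtained by rescaling the fibres of the Hopf fibration. The operator
\begin{equation}\label{HOPF}
\mathbf I\omega=\omega+c\sum_i\langle\mathcal J_i,\omega\rangle\mathcal J_i
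\end{equation}
has $g=g_c$, and it is positive definite for $c>-2/n$.

\begin{thm}\label{T4}
Let $g$ be a constant multiple of $g_c$, with $c\ne-2\epsilon$. Then, in the original time, the reduced system is the geodesic flow of the metric $g_{c/(2\epsilon)}$. If $c\ne0$, $n>r+1$ and $\epsilon\ne1/2$, the system has no Chaplygin multiplier.
\end{thm}

\begin{proof}
The formula \eqref{CC} holds for every $c\ne-1$. With \eqref{HOPF} it gives
\[
g_c(C(X,X),Z)=2c\,(W,Z),\qquad W=\sum_i\big(\theta_i(X)\mathcal J_iX+\theta_i(X)^2\gamma\big).
\]
The vector $W$ is tangent to the sphere. Also
\[
\theta_j(W)=-\sum_i\theta_i(X)(X,\mathcal J_i\mathcal J_j\gamma)=0 .
\]
Indeed, the term $i=j$ vanishes, and for $r=3$ the other two terms cancel. Hence $C(X,X)=2cW$, which is linear in $c$. So $\nabla^0+sC$ is the Levi-Civita connection of $g_{sc}$.

For a special operator, $\det g=\det A\cdot(A\gamma,\gamma)^{n-2}$ relative to the round metric. This is constant only if $A$ is scalar, that is, if $g$ is round. For $c\ne0$ and $n>r+1$, the metric $g_c$ has a constant determinant and is not a multiple of the round metric. The last claim now follows from Theorem \ref{T1}.
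\end{proof}

In particular, the hypotheses on $\mathbf I$ in Theorems \ref{T2} and \ref{T3} cannot be omitted.

\subsection{4--dimensional case}
Let $n=4$, and let $\mathcal J_1,\mathcal J_2,\mathcal J_3$ be a quaternionic triple. Consider the operators with
\begin{equation}\label{LEFT}
g=c_1\theta_1^2+c_2\theta_2^2+c_3\theta_3^2,\qquad c_i>0.
\end{equation}
These are the left-invariant metrics on the group $S^3$.

\begin{prop}\label{S3}
Let $\epsilon\ne1/2$. The system with the metric \eqref{LEFT} is Hamiltonizable exactly in the following cases:
\begin{itemize}
\item[(i)] two of the $c_i$ coincide, so that $g$ is a multiple of a metric $g_c$ with $r=1$, and $c\ne-2\epsilon$;
\item[(ii)] $\epsilon=-1/2$, and none of the $c_i$ is the sum of the other two.
\end{itemize}
In the case {\rm(ii)}, the system is the geodesic flow of $\sum_i c_i(c_1+c_2+c_3-2c_i)\theta_i^2$.
\end{prop}

\begin{proof}
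Order the fields $e_i=\mathcal J_i\gamma$ so that $\nabla^0_{e_1}e_2=e_3$. All formulas below hold together with their cyclic permutations. We have $\nabla_{e_1}e_1=0$ and
\[
\nabla_{e_1}e_2=(\alpha_3+1)e_3,\qquad\nabla_{e_2}e_1=(\alpha_3-1)e_3,\qquad\alpha_3=s\,\frac{c_2-c_1}{c_3}.
\]
For $s=1$ this is the Levi-Civita connection of \eqref{LEFT}. The substitution $c_i\mapsto c_i(c_1+c_2+c_3-2c_i)$ changes the sign of $(c_2-c_1)/c_3$. This proves the claim in the case (ii). The case (i) is Theorem \ref{T4}.

Conversely, let $P$ be a nondegenerate solution, and suppose that the $c_i$ are not all equal. The curvature has the form \eqref{DIAGC}, with
\[
r_{12}=1-3\alpha_1-\alpha_3-\alpha_1\alpha_3,\qquad r_{32}=1+\alpha_1+3\alpha_3-\alpha_1\alpha_3 .
\]
Hence
\[
r_{32}-r_{12}=\frac{4s(c_3-c_1)(c_1+c_3-c_2)}{c_1c_3}.
\]
At most one of the three such differences vanishes, so $P$ is diagonal by \eqref{OFF}. The equation $(\nabla_{e_1}P)^{23}=0$ now reads
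\begin{equation}\label{CYC}
(1+\alpha_3)P^{22}=(1-\alpha_2)P^{33}.
\end{equation}
Multiplying the three equations \eqref{CYC}, we get $\alpha_1+\alpha_2+\alpha_3+\alpha_1\alpha_2\alpha_3=0$, that is,
\[
s(s^2-1)(c_1-c_2)(c_2-c_3)(c_3-c_1)=0 .
\]
If $c_2=c_3$ and $c_1=(1+c)c_2$, then \eqref{CYC} gives $P^{33}=(1+sc)P^{11}$, so $sc\ne-1$. If $s=-1$ and $c_3=c_1+c_2$, then $\alpha_2=1$ and $|\alpha_3|<1$. So \eqref{CYC} gives $P^{22}=0$, which is impossible.
\end{proof}

\begin{thm}\label{T5}
Let $n=4$ and $1/\epsilon\notin\Z$. The system is Hamiltonizable if and only if either $\mathbf I$ is special, or
\[
g(X,X)=\mathrm{const}\cdot\big((X,X)+c\,(\mathcal J\gamma,X)^2\big)
\]
for an orthogonal complex structure $\mathcal J$ and a number $c\ne-2\epsilon$.
\end{thm}

\begin{proof}
By Theorem \ref{T3} and Proposition \ref{S3}, it suffices to show that a non-regular operator has a metric of the form \eqref{LEFT}.

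The plane $\ell^\perp/\ell$ has two isotropic lines, spanned by vectors $Y_\pm$ with $\ell\wedge Y_\pm\in\Lambda^\pm$, where $\Lambda^\pm$ are the spaces of self-dual and anti-self-dual bivectors. As $\ell$ varies, $(\ell\wedge Y_+,\ell\wedge Y_-)$ runs, up to scale, through all pairs of isotropic vectors of $\Lambda^+$ and $\Lambda^-$.

If $\mathbf I$ is not regular, then $N_\ell$ is one of these two lines for a Zariski dense set of $\ell$. After a change of orientation, if necessary, $Y_-\in N_\ell$ for all $\ell$. Regard $R$ as a symmetric operator on $\Lambda^+\oplus\Lambda^-$. Then $\langle R\phi_-,\phi_+\rangle=\langle R\phi_-,\phi_-\rangle=0$ for all isotropic $\phi_\pm\in\Lambda^\pm$. So $R$ preserves $\Lambda^\pm$ and is scalar on $\Lambda^-$. A suitably normalized eigenbase of $R$ in $\Lambda^+$ is a quaternionic triple. Since the round metric is $\theta_1^2+\theta_2^2+\theta_3^2$, we obtain \eqref{LEFT}.
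\end{proof}

\begin{remark}{\rm
By Proposition \ref{S3}, the list in Theorem \ref{T5} is incomplete for $\epsilon=-1/2$, that is, for a spherical shell with $\rho=3\sigma$. We do not know whether the restriction on $\epsilon$ is needed in Theorem \ref{T3}.
}\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} M. Belrhazi, T. Mestdag, \emph{Projective geodesic extensions by conformal modifications in nonholonomic mechanics}, arXiv:2509.15863.

\bibitem{Ch} S. A. Chaplygin, \emph{On the theory of motion of nonholonomic systems. The reducing-multiplier theorem}, Mat. Sbornik \textbf{28} (1911); English translation: Regul. Chaotic Dyn. \textbf{13} (2008).

\bibitem{EM} M. Eastwood, V. S. Matveev, \emph{Metric connections in projective differential geometry}, arXiv:0806.3998.

\bibitem{EKMR} K. Ehlers, J. Koiller, R. Montgomery, P. M. Rios, \emph{Nonholonomic systems via moving frames: Cartan equivalence and Chaplygin Hamiltonization}, arXiv:math-ph/0408005.

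\bibitem{FGM} F. Fass\`o, L. C. Garc\'ia-Naranjo, J. Montaldi, \emph{Integrability and dynamics of the $n$-dimensional symmetric Veselova top}, arXiv:1804.09090.

\bibitem{FJ} Yu. N. Fedorov, B. Jovanovi\'c, \emph{Nonholonomic LR systems as generalized Chaplygin systems with an invariant measure and flows on homogeneous spaces}, J. Nonlinear Sci. \textbf{14} (2004).

\bibitem{GJ} B. Gaji\'c, B. Jovanovi\'c, \emph{Nonholonomic connections, time reparametrizations, and integrability of the rolling ball over a sphere}, arXiv:1805.10610.

\bibitem{GM} L. C. Garc\'ia-Naranjo, J. C. Marrero, \emph{The geometry of nonholonomic Chaplygin systems revisited}, arXiv:1812.01422.

\bibitem{IKSY} K. Iwasaki, H. Kimura, S. Shimomura, M. Yoshida, \emph{From Gauss to Painlev\'e}, Vieweg, Braunschweig, 1991.

\bibitem{Jo} B. Jovanovi\'c, \emph{Rolling balls over spheres in $\R^n$}, arXiv:1804.03697.

\bibitem{JoN} B. Jovanovi\'c, \emph{Note on a ball rolling over a sphere: integrable Chaplygin system with an invariant measure without Chaplygin Hamiltonization}, Theor. Appl. Mech. \textbf{46} (2019).

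\bibitem{EK} J. Koiller, K. Ehlers, \emph{Rubber rolling over a sphere}, arXiv:math/0612036.

\bibitem{Zi} S. L. Ziglin, \emph{Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics. I}, Funct. Anal. Appl. \textbf{16} (1982).

\end{thebibliography}

\end{document}
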